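\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Lthm}{Theorem}
\renewcommand{\theLthm}{\Alph{Lthm}}
\newtheorem{Lcor}[Lthm]{Corollary}
\newtheorem{Lprop}[Lthm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\PP{\mathbf P}
\def\Oc{\mathcal O}\def\Vc{\mathcal V}\def\Wc{\mathcal W}\def\Pc{\mathcal P}
\def\Kc{\mathcal K}\def\Gc{\mathcal G}\def\Fc{\mathcal F}\def\Xc{\mathcal X}\def\Yc{\mathcal Y}
\def\CH{\mathrm{CH}}\def\Alb{\mathrm{Alb}}\def\alb{\mathrm{alb}}\def\Sym{\mathrm{Sym}}
\def\dra{\dashrightarrow}\def\Sk{\mathfrak S_k}

\title{Maximal Chow constant fibrations of symmetric products and in families}
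\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Starting from the maximal Chow constant and cohomologically constant fibrations of DeVleming and Stapleton \cite{DS}, we ask what these maps say about cycles of higher degree and about nearby varieties. Our main result determines the maximal fibrations of all symmetric products of a variety at once. We also show that the maximal fibrations deform with the variety when they are regular over a smooth base.

A \textbf{fibration} $f\colon X\dra Y$ of smooth complex projective varieties is a dominant rational map with irreducible general fiber. It is \textbf{Chow constant} if $f_*$ is bijective on $\CH_0$, and \textbf{cohomologically constant} if $f^*$ is bijective on every $H^{p,0}$. By \cite[Thm.~A]{DS}, $X$ has a maximal fibration $\eta\colon X\dra Y$ of each kind: a fibration is of the given kind exactly when $\eta$ factors through it. In the Chow case, this says that a very general point moves in its rational equivalence class only along the fibers of $\eta$. We extend this to effective cycles of any degree. Consider the condition
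\[
H^{1,0}(X)=0,\quad\text{or}\quad H^{p,0}(X)\ne0\text{ for some }p\ge2. \tag{$*$}
\]

\begin{Lthm}\label{A}
Every smooth complex projective variety $X$ has a fibration $\phi\colon X\dra Z$ with the following property. For all $k\ge1$, the maximal Chow constant (resp.\ cohomologically constant) fibration of $\Sym^kX$ is the Stein factorization of
\[
(\Sym^k\phi,\ \alb)\colon \Sym^kX\dra \Sym^kZ\times\Alb(X).
\]
If $(*)$ holds, then $\phi$ is the maximal fibration $\eta\colon X\dra Y$ of $X$ itself, and the maximal fibration of $\Sym^kX$ is
\[
\Sym^k\eta\colon\Sym^kX\dra\Sym^kY.
\]
\end{Lthm}

Thus under $(*)$, a very general cycle $x_1+\dots+x_k$ can move in its rational equivalence class only if each $x_i$ moves in its own. Curves of positive genus show that some condition like $(*)$ is needed for this.

The study of these orbits goes back to Mumford \cite{Mum}. Let $\delta_k(X)$ be the codimension in $\Sym^kX$, at a very general cycle, of the rational equivalence class of that cycle. Ro\u{\i}tman \cite{Roi1} proved that
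\[
\delta_k(X)=k\cdot d(X)+j(X)\quad\text{for }k\gg0,
\]
for certain birational invariants $d(X)$ and $j(X)$, and that $d(X)>0$ if $X$ has a nonzero holomorphic form of degree at least two. See \cite{Mar} for a recent account. Theorem~\ref{A} identifies these invariants. Recall that \textbf{Bloch's conjecture} predicts $\CH_0=\ZZ$ for a variety without holomorphic forms of positive degree.

\begin{Lcor}\label{B}
Let $Y$ and $Z$ be as in the Chow case of Theorem~\ref{A}.
\begin{enumerate}
\item We have $d(X)=\dim Z$.
\item If $(*)$ holds, then $\delta_k(X)=k\dim Y$ for every $k\ge1$. In particular $d(X)=\dim Y$ and $j(X)=0$.
\item If $d(X)$ and $j(X)$ are both positive, then $Z$ is a counterexample to Bloch's conjecture, and $\dim Z<\dim X$.
\end{enumerate}
\end{Lcor}

\noindent A proof of Bloch's conjecture for surfaces is announced in \cite{OAI}. Granting it, $d(X)j(X)=0$ for all threefolds. Nothing else below depends on that preprint.

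A different interpretation of $\dim Y$ is given in \cite[Prop.~D(2), Thm.~4.3]{DS}, as the least dimension of a subset supporting $\CH_0(X)$. That statement is incorrect, and the gap between the two numbers is unbounded. Corollary~\ref{B} can be read as its replacement. The existence theorem of \cite{DS} is not affected.

\begin{Lprop}\label{C}
For each $k\ge1$ there is a smooth projective variety of dimension $3k$ such that $H^{p,0}=0$ for $p\ne0,3$, the group $\CH_0$ is supported in dimension three, and both maximal fibrations are birational.
\end{Lprop}

We then turn to families. The MRC fibration, on which the maximal fibrations are modeled, deforms with the variety because its fibers have $H^1(\Oc)=0$. The fibers of $\eta$ can be curves of any genus, so that argument is not available. Nevertheless:

\begin{Lthm}\label{D}
Let $\eta\colon X\to Y$ be either of the two maximal fibrations of $X$, and assume that $\eta$ is a morphism and $Y$ is smooth. Let $\Xc\to S$ be a proper holomorphic submersion of complex manifolds with $X_0=X$.
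\begin{enumerate}
\item Near $0\in S$, the map $\eta$ extends to a map $\Xc\to\Yc$ over $S$, where $\Yc\to S$ is a proper submersion. Each $\eta_s\colon X_s\to Y_s$ is surjective with connected fibers, and $\eta_s^*$ is bijective on every $H^{p,0}$.
\item Suppose $\eta$ is the maximal cohomologically constant fibration and $\Xc\to S$ is a smooth projective morphism of varieties. Then for very general $s$ near $0$, the map $\eta_s$ is the maximal cohomologically constant fibration of $X_s$.
\end{enumerate}
\end{Lthm}

Stability of fibrations is known over curves of genus at least two by Siu and Beauville (see \cite{Cat}), when $R^1f_*\Oc=0$ by Horikawa \cite{Hor}, and for stable fibers and base by Patakfalvi \cite{Pat}. It is also known for Calabi--Yau total spaces with $H^2(\Oc)=0$ \cite{Kol3,BDF}. Our argument applies to any fibration of projective manifolds over a non-uniruled base whose holomorphic $2$-forms all come from the base. In another direction, Burke \cite{Bur} studies the special fibers of Chow trivial and cohomologically trivial fibrations.

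Theorem~\ref{D} falls short of full deformation invariance in two ways. First, its hypothesis can always be arranged by blowing up $X$, and it is automatic if a smooth model of $Y$ has no rational curves. However, the blow-up need not deform with $X$, and we do not know whether the hypothesis can be removed. Second, we do not prove that $\eta_s$ is Chow constant when $\eta$ is. When $Y$ is a point, this is the question whether $\CH_0=\ZZ$ is a deformation invariant.

In \S\ref{s1} we construct $\phi$ in the Chow case. In \S\ref{s2} we prove Theorem~\ref{A} and Corollary~\ref{B}. In \S\ref{s3} we prove Proposition~\ref{C}, and in \S\ref{s4} we prove Theorem~\ref{D}.

We work over $\CC$. Statements about a singular variety refer to a smooth projective model. A fiber of a rational map means the closure of a fiber, and distributions are considered at the generic point. For a rational map $g$ we write $T_g$ for the kernel of $dg$. A fibration $g'$ factors through a fibration $g$ exactly when $T_g\subset T_{g'}$, and the Stein factorization of $g$ is the fibration with the same $T_g$. We often use Ro\u{\i}tman's theorem \cite{Roi2} that the Albanese map is injective on the torsion of $\CH_0$.

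\section{Orbits of Effective 0-Cycles}\label{s1}

In this section we find the directions in which a point of $X$ can move when it is helped by arbitrarily many other general points. The stabilization argument is in the spirit of \cite{Roi1}. The main point is Theorem~\ref{inj}: moving in these directions changes a class in $\CH_0(X)$ only through the Albanese variety.

Call two points of $X^k$ \textbf{equivalent} if their sums agree in $\CH_0(X)$. This relation is a countable union of closed subsets of $X^k\times X^k$ \cite{Mum}. Note that a countable union of closed subsets containing a dense open subset of a variety contains the whole variety.

\begin{lemma}[{\cite[Lem.~2]{Roi1}, \cite[Prop.~4.1]{DS}}]\label{roit}
There is a fibration $\rho_k\colon X^k\dra Q_k$ such that a general fiber of a fibration $g$ of $X^k$ consists of equivalent points if and only if $\rho_k$ factors through $g$.
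\end{lemma}

We have $\dim Q_k=\delta_k(X)$. Also $\rho_1=\eta$, because a fibration is Chow constant exactly when its general fiber consists of rationally equivalent points \cite[Thm.~2.5]{DS}.

Put $\Wc_k=T_{\rho_k}$. By uniqueness, it is invariant under $\Sk$. For a distribution $\mathcal D$ on $X$, let $\mathcal D_i\subset T_{X^k}$ be its copy in the $i$-th summand. Let $\Kc_k$ be the kernel of the differential of the sum map $X^k\to\Alb(X)$.

\begin{lemma}\label{kernel}
The kernel of the last projection $\Wc_{k+1}\to (T_X)_{k+1}$ is $\Wc_k\oplus0$.
\end{lemma}

\begin{proof}
The fibers of $\rho_k\times\mathrm{id}_X$ consist of equivalent points, so $\Wc_k\oplus0\subset\Wc_{k+1}$. Conversely, restrict $\rho_{k+1}$ to $X^k\times\{x\}$ for general $x$. The Stein factorization of this restriction is a fibration of $X^k$ whose general fibers consist of equivalent points. Its tangent distribution is the kernel in question, which therefore lies in $\Wc_k$.
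\end{proof}

\begin{proposition}\label{stable}
There are a fibration $\phi\colon X\dra Z$, with $\Pc=T_\phi$, and an integer $k_0$ such that:
\begin{enumerate}
\item $\Wc_k\subset\Pc_1\oplus\dots\oplus\Pc_k$ for all $k$, and each projection $\Wc_k\to\Pc_i$ is onto for $k\ge k_0$;
\item for all $N\geq 1$, the projection $\Wc_{k_0+N}\to\Pc_{k_0+1}\oplus\dots\oplus\Pc_{k_0+N}$ is onto.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $P^k(x_1,\dots,x_k)\subset T_{X,x_1}$ be the first projection of $\Wc_k$. By Lemma~\ref{kernel} we have $P^k\subset P^{k+1}$, so $P^k=P^{k_0}$ for all $k\ge k_0$ and some $k_0$. In particular $P^{k_0+1}$ does not depend on $x_{k_0+1}$. As it is symmetric in $x_2,\dots,x_{k_0+1}$, it depends only on $x_1$. So it is a distribution $\Pc$ on $X$, and (1) follows by symmetry.

For $k\ge k_0$ we now have exact sequences
\[
0\to\Wc_k\to\Wc_{k+1}\to\Pc_{k+1}\to0,
\]
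and (2) follows by induction on $N$.

Finally, let $O$ be a general fiber of $\rho_{k_0}$. By generic smoothness, the first projection of $O$ is a subvariety of $X$ whose tangent space at a general point is $\Pc$. These subvarieties sweep out $X$. Thus $\Pc$ is a foliation with algebraic leaves. Sending a general point to the closure of its leaf in the Chow variety gives $\phi$.
\end{proof}

We need Voisin's form of an argument of Ro\u{\i}tman. A subgroup of $\CH_0(X)$ is \textbf{finite dimensional} if it is contained in the set $\{\Gamma_*w\mid w\in W\}$, for some smooth projective $W$ and some correspondence $\Gamma$ from $W$ to $X$.

\begin{theorem}[{\cite[Thm.~2.3]{Voi1}}]\label{voisin}
Let $\Psi$ be a correspondence between smooth projective varieties $M$ and $X$ such that $\Psi_*\colon\CH_0(M)\to\CH_0(X)$ has finite dimensional image. Then, on cycles of degree zero, $\Psi_*$ factors through $\Alb(M)$.
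\end{theorem}

\begin{theorem}\label{inj}
If $z\in\CH_0(X)$ satisfies $\phi_*z=0$ and $\alb(z)=0$, then $z=0$.
\end{theorem}

\begin{proof}
Write $G_x$ for the fiber of $\phi$ through a general point $x$. Let $R\subset X\times X$ be the closure of the union of the $G_x\times G_x$. It is irreducible and symmetric. Let $H\subset\CH_0(X)$ be the subgroup generated by the classes $x'-x$ with $(x,x')\in R$. We first show that $H$ is finite dimensional, and more precisely that it is contained in
\[
\Sigma=\Big\{\sum a_i-\sum a_i'\ \Big|\ a,a'\in X^{k_0}\Big\}.
\]

Fix $N$, and let $O$ be the fiber of $\rho_{k_0+N}$ through a general point $(a,x_1,\dots,x_N)$. By Proposition~\ref{stable}, the projection to the last $N$ factors maps $O$ onto $G_{x_1}\times\dots\times G_{x_N}$. So for any choice of $x_i'\in G_{x_i}$ there is a point $(a',x_1',\dots,x_N')\in O$, and then
\[
\sum_{i=1}^N(x_i'-x_i)=\sum a_i-\sum a_i'\in\Sigma .
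\]
The locus in $R^N$ where the left side lies in $\Sigma$ is a countable union of closed subsets, since $X^{k_0}\times X^{k_0}$ is proper. We have just seen that it contains a dense open set, so it is all of $R^N$. As $N$ is arbitrary and $R$ is symmetric, $H\subset\Sigma$.

Now let $h$ be a very ample class on $X$, and put $r=\dim G_x$ and $e=h^r\cdot G_x$. The graph of $\phi$ defines $\phi_*$, and its transpose defines $\phi^*\colon\CH_0(Z)\to\CH_r(X)$. So there is a self-correspondence $\Psi$ of $X$ with
\[
\Psi_*z=ez-h^r\cdot\phi^*\phi_*z .
\]
For general $x$, the class $h^r\cdot\phi^*\phi_*x=h^r\cdot[G_x]$ is a sum of $e$ points of $G_x$. Hence $\Psi_*x\in H$. General points generate $\CH_0(X)$, so the image of $\Psi_*$ lies in $H$.

By Theorem~\ref{voisin}, $\Psi_*$ kills the Albanese kernel. For $z$ as in the statement we get $ez=\Psi_*z=0$. Thus $z$ is a torsion class with $\alb(z)=0$, so $z=0$.
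\end{proof}

\begin{corollary}\label{formula}
For every $k\ge1$ we have $\Wc_k=\Kc_k\cap(\Pc_1\oplus\dots\oplus\Pc_k)$.
\end{corollary}

\begin{proof}
Equivalent points have the same Albanese image, so Proposition~\ref{stable}(1) gives one inclusion. By Theorem~\ref{inj}, the general fibers of $(\phi^k,\alb)\colon X^k\dra Z^k\times\Alb(X)$ consist of equivalent points. Lemma~\ref{roit}, applied to the Stein factorization of this map, gives the other inclusion.
\end{proof}

\section{Maximal Fibrations of Symmetric Products}\label{s2}

In this section we pass to the symmetric product and compare with holomorphic forms. Let $X^{(k)}$ be a smooth projective model of $\Sym^kX$, and let $q\colon X^k\dra X^{(k)}$ be the quotient map. It is generically \'etale, so distributions pull back along it.

\begin{lemma}\label{descend}
If $\eta_k$ is the maximal Chow constant fibration of $X^{(k)}$, then $q^*T_{\eta_k}=\Wc_k$.
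\end{lemma}

\begin{proof}
The incidence correspondence from $X^{(k)}$ to $X$ sends a general point $q(x_1,\dots,x_k)$ to $\sum x_i$. Hence $q^*T_{\eta_k}\subset\Wc_k$.

Conversely, $\rho_k$ descends to a fibration of $X^{(k)}$ with general fiber $q(O)$, where $O$ is a fiber of $\rho_k$. We use a well-known identity. For $z=\sum x_i$, inclusion--exclusion writes
\[
\sum_{\sigma\in\Sk}(x_{\sigma(1)},\dots,x_{\sigma(k)})
\]
as a universal integer combination of the images of the cycles $z^{\times l}$ under the diagonal embeddings $X^l\to X^k$. Applying $q_*$, we see that $k!\,q(x_1,\dots,x_k)$ depends only on the class of $z$. So the points of $q(O)$ differ by $k!$-torsion classes. As $q(O)$ is irreducible, the Albanese map of $X^{(k)}$ is constant on it, and these classes vanish. The descended fibration is therefore Chow constant, which gives $\Wc_k\subset q^*T_{\eta_k}$.
\end{proof}

\textbf{Voisin's distribution} $\Vc_X$ consists of the tangent vectors whose contraction with every holomorphic form on $X$ vanishes. We use three facts from \cite[Rem.~1.10, Prop.~2.9, Thm.~5.9]{DS}.
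\begin{itemize}
\item A fibration $g$ is cohomologically constant if and only if $T_g\subset\Vc_X$.
\item Chow constant fibrations are cohomologically constant.
\item A subvariety through a very general point which is tangent to $\Vc_X$ is contracted by the maximal cohomologically constant fibration.
\end{itemize}
Let $\Vc'\supset\Vc_X$ be the distribution defined in the same way by the forms of degree at least two.

\begin{lemma}\label{forms}
We have $q^*\Vc_{X^{(k)}}=\Kc_k\cap(\Vc'_1\oplus\dots\oplus\Vc'_k)$. This equals $(\Vc_X)_1\oplus\dots\oplus(\Vc_X)_k$ if $(*)$ holds, and it equals $\Kc_k$ otherwise.
\end{lemma}

\begin{proof}
The holomorphic forms on $X^{(k)}$ are the $\Sk$-invariant forms on $X^k$. By the K\"unneth formula and inclusion--exclusion, their algebra is generated by the forms $\sum_ip_i^*\omega$ with $\omega\in H^{p,0}(X)$. Contraction is a derivation, so it suffices to test on these generators. For $v=(v_1,\dots,v_k)$,
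\[
v\lrcorner\sum_ip_i^*\omega=\sum_ip_i^*(v_i\lrcorner\,\omega).
\]
For $p=1$, the vanishing of these sums defines $\Kc_k$. For $p\ge2$, the terms are forms of positive degree on different factors, so the sum vanishes only if every term does. This proves the first claim.

If $(*)$ fails, then $\Vc'=T_X$. If $(*)$ holds, it suffices to show $\Vc'=\Vc_X$, since $\Vc_X\subset\Kc_1$. This is clear when $H^{1,0}(X)=0$. Otherwise choose $\omega\ne0$ of degree at least two. For $v\in\Vc'$ and any holomorphic $1$-form $\alpha$,
\[
0=v\lrcorner(\alpha\wedge\omega)=\alpha(v)\,\omega .
\]
Hence $\alpha(v)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
In the Chow case, the first claim is Lemma~\ref{descend} together with Corollary~\ref{formula}. Assume $(*)$. Since $\eta_k$ is cohomologically constant, Lemma~\ref{forms} gives $\Wc_k\subset\bigoplus_i(\Vc_X)_i$. Projecting with $k\ge k_0$, we get $\Pc\subset\Vc_X\subset\Kc_1$. Corollary~\ref{formula} now reads $\Wc_k=\bigoplus_i\Pc_i$. For $k=1$ this says $\phi=\eta$, and in general it says $\eta_k=\Sym^k\eta$.

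In the cohomological case, suppose first that $(*)$ fails. Then Voisin's distribution on $X^{(k)}$ is the kernel of $d\,\alb$, so we can take $Z$ to be a point.

Suppose that $(*)$ holds, and take $\phi=\eta$. By Lemma~\ref{forms}, $\Sym^k\eta$ is cohomologically constant, and $\alb$ factors through it. Let $g$ be any cohomologically constant fibration of $X^{(k)}$, and let $O$ be a component of a very general fiber of $g\circ q$. By Lemma~\ref{forms}, each $p_i(O)$ is tangent to $\Vc_X$. It also contains a very general point, so $\eta$ contracts it. Hence $\Sym^k\eta$ factors through $g$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{B}]
By Corollary~\ref{formula},
\[
k\dim Z\le\delta_k(X)\le k\dim Z+h^{1,0}(X),
\]
with equality on the left if $\Pc\subset\Kc_1$. This gives (1) and (2).

For (3), suppose $j(X)>0$. Then some holomorphic $1$-form $\alpha$ does not vanish on $\Pc$. In particular $\dim Z<\dim X$. By the proof of Theorem~\ref{A}, condition $(*)$ fails, so $X$ and $Z$ have no forms of degree at least two. A nonzero $1$-form $\beta$ on $Z$ would give a nonzero $2$-form $\alpha\wedge\phi^*\beta$ on $X$. So $Z$ has no holomorphic forms of positive degree.

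If $\CH_0(Z)=\ZZ$, then Theorem~\ref{inj} shows that $\alb$ is injective on cycles of degree zero. Then $\delta_k(X)\le h^{1,0}(X)$ for all $k$, and $d(X)=0$.
\end{proof}

\section{The Support of $\CH_0$}\label{s3}

In this section we prove Proposition~\ref{C}, using symmetric products of a Calabi--Yau threefold of Borcea's type. The sign computation is an easy case of Voisin's conjecture on $0$-cycles of self-products \cite{Voi2}.

\begin{proof}[Proof of Proposition~\ref{C}]
Let $E$ be an elliptic curve with origin $o$. Let $G\subset\{\pm1\}^3$ be the subgroup of triples with product $1$, acting on $E^3$. Let $X$ be a smooth projective model of $(E^3)^k/(G^k\rtimes\Sk)$, with quotient map $q\colon E^{3k}\dra X$.

The $G$-invariant forms on $E^3$ are spanned by $1$ and $\omega=dz_1\wedge dz_2\wedge dz_3$. As $\omega$ has odd degree, the transposition $(ij)$ negates any product of the forms $p_l^*\omega$ which involves both $i$ and $j$. So the holomorphic forms on $X$ are spanned by $1$ and $\sum_i p_i^*\omega$. No nonzero vector contracts to zero with the latter form. Hence $\Vc_X=0$, and both maximal fibrations are birational.

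Since $H^{1,0}(X)=0$, the group $\CH_0(X)$ is torsion free. It is generated by the images under $q_*$ of the products $c_1\times\dots\times c_{3k}$, where each $c_j$ is either $o$ or a class in $A=\mathrm{Pic}^0(E)$. If an element of $G^k\rtimes\Sk$ negates such a product, then its image is $2$-torsion, hence zero. Divide the factors into $k$ blocks of three. The product is negated in each of the following cases.
\begin{itemize}
\item Some block has exactly one or two factors in $A$. As $-1$ fixes $o$ and negates $A$, a suitable element of $G$ negates the product.
\item Two blocks have all their factors in $A$. For $a,b\in A$ we have $a\times b=-b\times a$ in $\CH_0(E^2)$. Indeed, $a\times b+b\times a$ is pulled back from the Albanese kernel of $\Sym^2E$, and this kernel vanishes because $\Sym^2E$ is a $\PP^1$-bundle over $E$. So exchanging the two blocks multiplies the product by $(-1)^3$.
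\end{itemize}
Up to permuting the blocks, the remaining products are supported on $E^3\times\{o\}^{3k-3}$. So a correspondence in $\CH_3(E^3\times X)$ induces a surjection $\CH_0(E^3)\to\CH_0(X)$. The projection of its support to $X$ has dimension at most three and supports $\CH_0(X)$.
\end{proof}

For $k\ge2$, these varieties contradict the implication $(2)\Rightarrow(1)$ of \cite[Thm.~4.3]{DS}. The proof given there takes a general point to be equivalent to a single point of the support, while it is only equivalent to a combination of such points. The formula $\dim Y=\max\{p\mid H^{p,0}\neq0\}$ of \cite[Prop.~D(3)]{DS} also fails for these varieties, although they satisfy the generalized Bloch conjecture assumed there.

\section{Deformations of Maximal Fibrations}\label{s4}

In this section we prove Theorem~\ref{D}. The obstruction to deforming a fibration $f\colon X\to Y$ is a map $\Omega_Y\to R^1f_*\Oc_X$. When $Y$ is not uniruled, the source is semipositive and the target is seminegative, so the image is flat. We show that a nonzero flat image produces a $2$-form on $X$ which does not come from $Y$. Hwang, Kebekus, and Peternell \cite{HKP} use a similar comparison of signs to study maps with fixed source and target.

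Let $f\colon X\to Y$ be a regular fibration of smooth projective varieties, of relative dimension $r$. By Koll\'ar \cite{Kol1,Kol2}, the complex $Rf_*\omega_X$ is the sum of its shifted cohomology sheaves, these vanish above degree $r$, and $R^rf_*\omega_X=\omega_Y$. Duality gives
\[
Rf_*\Oc_X\cong\bigoplus_{i=0}^rR\mathcal Hom(R^if_*\omega_{X/Y},\Oc_Y)[i-r].
\]
So $\Oc_Y$ is a direct summand of $Rf_*\Oc_X$, and $R^1f_*\Oc_X=(R^{r-1}f_*\omega_{X/Y})^\vee$ is reflexive. For any vector bundle $V$ on $Y$, it follows that $H^2(Y,V)\to H^2(X,f^*V)$ is injective and that the sequence
\begin{equation}\label{leray}
0\to H^1(Y,V)\to H^1(X,f^*V)\to H^0(Y,V\otimes R^1f_*\Oc_X)\to0
\end{equation}
is exact. We also use the following results.

\begin{enumerate}
\item[(a)] The sheaf $f_*\omega_{X/Y}$ has a singular Hermitian metric of semipositive curvature. Such a metric passes to the torsion free target of a generically surjective map, and to the determinant \cite{PT,HPS}.
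\item[(b)] A vector bundle on $Y$ with $c_1=0$ which carries such a metric is Hermitian flat (see \cite[Thm.~5.2]{CP} and its proof).
\item[(c)] If $Y$ is not uniruled, then $K_Y$ is pseudoeffective \cite{BDPP}, and every torsion free quotient of $\Omega_Y$ has nonnegative degree with respect to any ample class \cite{Miy}.
\item[(d)] If $K_Y$ is pseudoeffective, then a saturated subsheaf of $T_Y$ with $c_1=0$ is a direct summand of $T_Y$ \cite[Thm.~5.6]{LPT}.
\end{enumerate}

\begin{theorem}\label{vanish}
Suppose that $Y$ is not uniruled and $f^*H^{2,0}(Y)=H^{2,0}(X)$. Then
\[
\mathrm{Hom}(\Omega_Y,R^1f_*\Oc_X)=0.
\]
\end{theorem}

\begin{proof}
We may assume $r\ge1$ and $\dim Y\ge1$. Suppose there is a nonzero map, with image $\mathcal I$. Then $\Gc=\mathcal I^\vee$ is a nonzero saturated subsheaf of $T_Y$. Since $R^1f_*\Oc_X$ is reflexive, it contains $\Gc^\vee=\mathcal I^{\vee\vee}$.

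We first show that $\Gc$ is flat. Let $X'\subset X$ be the intersection of $r-1$ general very ample divisors. Then $f'=f|_{X'}$ is a fibration in curves. By the Lefschetz theorem on a general fiber, the restriction map
\[
R^1f_*\Oc_X\to R^1f'_*\Oc_{X'}=(f'_*\omega_{X'/Y})^\vee
\]
is generically injective. Dualizing, we obtain a generically surjective map $f'_*\omega_{X'/Y}\to\Gc$.

By (a), $\Gc$ has a metric of semipositive curvature, and $\det\Gc$ is pseudoeffective. By (c), $\Gc$ has nonpositive degree. Hence $c_1(\Gc)=0$. By (d), $\Gc$ is a direct summand of $T_Y$, and in particular a vector bundle. By (b), it is Hermitian flat.

Next we construct a $2$-form. The inclusion $\Gc^\vee\subset R^1f_*\Oc_X$ is a section of $\Gc\otimes R^1f_*\Oc_X$. By \eqref{leray}, it lifts to a class in $H^1(X,f^*\Gc)$ whose restriction to a general fiber is nonzero. By Hodge theory with unitary coefficients, this class is represented by the conjugate of a holomorphic form
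\[
\alpha\in H^0(X,\Omega_X\otimes f^*\Gc^\vee).
\]
The restriction of $\alpha$ to a general fiber is therefore nonzero. The projection $T_Y\to\Gc$ dualizes to an injection of bundles $\beta\colon\Gc^\vee\to\Omega_Y$. Let $\omega\in H^{2,0}(X)$ be the image of $\alpha$ under
\[
\Omega_X\otimes f^*\Gc^\vee\xrightarrow{1\otimes\beta}\Omega_X\otimes f^*\Omega_Y\xrightarrow{\ \wedge\ }\Omega_X^2 .
\]
At a general point of $X$, choose $v\in T_f$ with $\alpha(v)\ne0$. Then
\[
v\lrcorner\,\omega=f^*\big(\beta(\alpha(v))\big)\ne0 .
\]
So $\omega$ is not pulled back from $Y$, a contradiction.
\end{proof}

\begin{corollary}\label{deform}
Under the hypotheses of Theorem~\ref{vanish}, every small deformation of $X$ over a smooth base maps to a deformation of $Y$ by a map extending $f$.
\end{corollary}

\begin{proof}
By Horikawa \cite[Thm.~8.1]{Hor}, it suffices that $H^i(Y,T_Y)\to H^i(X,f^*T_Y)$ be surjective for $i=1$ and injective for $i=2$. Injectivity was noted above. Surjectivity follows from \eqref{leray} and Theorem~\ref{vanish}.
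\end{proof}

\begin{example}
Neither hypothesis can be dropped. The fibration of a rational elliptic surface over $\PP^1$ is Chow constant, but it disappears when the nine blown-up points become general. A product of two elliptic curves has a $2$-form which does not come from either factor, and it deforms to a simple abelian surface.
\end{example}

It remains to compare with the maximal fibrations of the nearby fibers. Let $\pi\colon\Xc\to S$ be a smooth projective family of $n$-folds over a smooth connected variety. Write $m(s)$ for the dimension of the base of the maximal cohomologically constant fibration of $X_s$.

\begin{lemma}\label{semi}
The function $m$ takes a constant value $m_{\mathrm{gen}}$ at very general points, and $m(s)\le m_{\mathrm{gen}}$ for all $s\in S$.
\end{lemma}

\begin{proof}
The family is defined over a countable algebraically closed subfield of $\CC$. The fibers over points which are generic over this subfield are isomorphic as abstract schemes. Holomorphic forms are algebraic, so these fibers have the same invariant $m_{\mathrm{gen}}$.

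Fix $s\in S$, and replace $S$ by a smooth curve through $s$ and one of these generic points. After a finite base change, the maximal fibration of the geometric generic fiber extends to a fibration $g$ of $\Xc$ over $S$. Its fibers have dimension $e=n-m_{\mathrm{gen}}$. Let $\Fc\subset T_{\Xc/S}$ be the saturated subsheaf extending $T_g$. It is a subbundle outside codimension two, hence near a very general point $x\in X_s$.

Every local section of $\pi_*\Omega^p_{\Xc/S}$ contracts to zero with $\Fc$. By Hodge theory, every holomorphic form on $X_s$ extends to such a section. So the local leaf $L\subset X_s$ of $\Fc$ through $x$ is tangent to $\Vc_{X_s}$.

Choose points $x_i\to x$ lying on general fibers of $g$. These fibers have bounded degree, so a subsequence converges to an $e$-dimensional cycle in $X_s$. Local leaves vary continuously, so this cycle contains $L$. The Zariski closure of $L$ is therefore an $e$-dimensional subvariety through $x$ tangent to $\Vc_{X_s}$. The maximal fibration of $X_s$ contracts it, so $m(s)\le n-e$.
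\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
The variety $Y$ is not uniruled. Otherwise, composing $\eta$ with the MRC fibration of $Y$ would contradict maximality. In both cases $\eta$ is cohomologically constant. So Corollary~\ref{deform} gives $\Xc\to\Yc$ near $0$.

This map is a proper submersion near a general fiber of $\eta$. Hence for small $s$, the map $\eta_s$ is surjective with connected fibers. The manifolds $X_s$ and $Y_s$ are K\"ahler, and
\[
h^{p,0}(X_s)=h^{p,0}(X)=h^{p,0}(Y)=h^{p,0}(Y_s).
\]
The injective map $\eta_s^*$ is thus bijective. This proves (1).

In the setting of (2), $Y_s$ is K\"ahler and Moishezon, hence projective. By (1) and Lemma~\ref{semi},
\[
m(s)\le\dim Y_s=m(0)\le m_{\mathrm{gen}}
\]
for $s$ near $0$. For very general $s$ the two ends agree. The maximal fibration of $X_s$ then factors through $\eta_s$ and has a base of the same dimension, so the two fibrations coincide.
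\end{proof}

In particular, in a connected smooth projective family, $m(s)=m_{\mathrm{gen}}$ for every fiber whose maximal cohomologically constant fibration is a morphism onto a smooth variety. We leave the general case open.

\begin{problem}
Is $m(s)$ constant in every smooth projective family?
\end{problem}

\begin{thebibliography}{BDPP}

\bibitem[BDF+]{BDF} B.~Bakker, K.~DeVleming, S.~Filipazzi, R.~Laza, J.~Li, R.~Svaldi, C.~Wang, and J.~Zhao, \emph{Deformations of fibered Calabi--Yau varieties}, arXiv:2604.14024.

\bibitem[BDPP]{BDPP} S.~Boucksom, J.-P.~Demailly, M.~P\u{a}un, and T.~Peternell, \emph{The pseudo-effective cone of a compact K\"ahler manifold and varieties of negative Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem[Bur]{Bur} A.~Burke, \emph{Zero-cycles and holomorphic forms in families}, arXiv:2611.34774.

\bibitem[CP]{CP} J.~Cao and M.~P\u{a}un, \emph{Kodaira dimension of algebraic fiber spaces over abelian varieties}, Invent. Math. 207 (2017).

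\bibitem[Cat]{Cat} F.~Catanese, \emph{Moduli and classification of irregular Kaehler manifolds (and algebraic varieties) with Albanese general type fibrations}, with an appendix by A.~Beauville, Invent. Math. 104 (1991).

\bibitem[DS]{DS} K.~DeVleming and D.~Stapleton, \emph{Maximal Chow constant and cohomologically constant fibrations}, arXiv:1909.01483. References are to the 2019 version.

\bibitem[HPS]{HPS} C.~Hacon, M.~Popa, and C.~Schnell, \emph{Algebraic fiber spaces over abelian varieties: around a recent theorem by Cao and P\u{a}un}, Contemp. Math. 712 (2018).

\bibitem[Hor]{Hor} E.~Horikawa, \emph{On deformations of holomorphic maps III}, Math. Ann. 222 (1976).

\bibitem[HKP]{HKP} J.-M.~Hwang, S.~Kebekus, and T.~Peternell, \emph{Holomorphic maps onto varieties of non-negative Kodaira dimension}, J. Algebraic Geom. 15 (2006).

\bibitem[Kol1]{Kol1} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986).

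\bibitem[Kol2]{Kol2} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math. 124 (1986).

\bibitem[Kol3]{Kol3} J.~Koll\'ar, \emph{Deformations of elliptic Calabi--Yau manifolds}, in Recent advances in algebraic geometry, Cambridge Univ. Press, 2015.

\bibitem[LPT]{LPT} F.~Loray, J.~V.~Pereira, and F.~Touzet, \emph{Singular foliations with trivial canonical class}, Invent. Math. 213 (2018).

\bibitem[Mar]{Mar} O.~Martin, \emph{On a conjecture of Voisin on the gonality of very general abelian varieties}, arXiv:1902.01311.

\bibitem[Miy]{Miy} Y.~Miyaoka, \emph{Deformations of a morphism along a foliation and applications}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem[Mum]{Mum} D.~Mumford, \emph{Rational equivalence of 0-cycles on surfaces}, J. Math. Kyoto Univ. 9 (1969).

\bibitem[OAI]{OAI} OpenAI, \emph{Bloch's conjecture for surfaces with $p_g=0$}, preprint, 2026, github.com/openai/math.

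\bibitem[Pat]{Pat} Z.~Patakfalvi, \emph{Fibered stable varieties}, arXiv:1208.1787.

\bibitem[PT]{PT} M.~P\u{a}un and S.~Takayama, \emph{Positivity of twisted relative pluricanonical bundles and their direct images}, J. Algebraic Geom. 27 (2018).

\bibitem[Roi1]{Roi1} A.~A.~Ro\u{\i}tman, \emph{Rational equivalence of zero-cycles}, Math. USSR-Sb. 18 (1972).

\bibitem[Roi2]{Roi2} A.~A.~Ro\u{\i}tman, \emph{The torsion of the group of 0-cycles modulo rational equivalence}, Ann. of Math. 111 (1980).

\bibitem[Voi1]{Voi1} C.~Voisin, \emph{Symplectic involutions of K3 surfaces act trivially on $\CH_0$}, Doc. Math. 17 (2012).

\bibitem[Voi2]{Voi2} C.~Voisin, \emph{Remarks on zero-cycles of self-products of varieties}, in Moduli of vector bundles, Dekker, 1996.

\end{thebibliography}

\end{document}
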